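\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lm}{\lambda}
\newcommand{\Jl}{\mathcal{J}_\lambda}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\up}{\mathsf{E}}
\newcommand{\dn}{\mathsf{F}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kos}{Kos}
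\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fl}{Fl}

\title{The syzygies of conjugacy classes of nilpotent matrices and a formula of Kostant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimal generators are known for the ideals of the closures of nilpotent
conjugacy classes, but little is known about their syzygies. For all $n$ and
$e$, we determine which irreducible representations of $GL(n)$ occur in the
minimal free resolution of the variety of $n\times n$ matrices with $X^e=0$.
We construct a matrix factorization, carried by copies of a single irreducible
representation $V_\nu$, that is a square root of the coordinate ring. It
follows that the resolution contains $2^n$ copies of $V_\nu\otimes V_\nu^*$.
For $e=1$ this is Kostant's decomposition of the exterior algebra of
$\mathfrak{gl}_n$. We conjecture that such a formula gives the whole resolution
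of every nilpotent class, and prove this for hooks.
\end{abstract}

\section{Introduction}

Let $\g$ be the space of complex $n\times n$ matrices, and $S$ its coordinate
ring. For a partition $\lm$ of $n$, let $C_\lm$ be the nilpotent conjugacy
class whose Jordan type is the transpose of $\lm$, and let $\Jl\subset S$ be
the ideal of its closure. Kostant~\cite{K1} found generators of $\Jl$ for
$\lm=(1^n)$. Generators for arbitrary $\lm$ were proposed by De Concini and
Procesi~\cite{DP} and by Tanisaki~\cite{T}. Weyman~\cite{W1} proved that they
generate, and conjectured a minimal set. Biagioli, Faridi and Rosas~\cite{BFR}
disproved that conjecture, and Huang~\cite{H} found the correct minimal set.

Generators are only the first step of a minimal free resolution. When $\lm$ is
a hook, the whole resolution follows from Lascoux's work on determinantal
ideals~\cite{L}. We know of no other infinite family for which it has been
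found. At the two extremes it is a Koszul complex. For the nilpotent cone, its
terms add up to $2^n$ copies of the trivial representation. For the origin they
add up to $\bigwedge\g$, and Kostant~\cite{K2} showed that
\begin{equation}\label{e:kostant}
\textstyle\bigwedge\g\cong(V_\rho\otimes V_\rho^*)^{\oplus 2^n},
\qquad \rho=(n-1,\ldots,1,0).
\end{equation}
He conjectured that the highest weights occurring in \eqref{e:kostant} are all
the dominant weights below the sum of the positive roots. This was proved by
Berenstein and Zelevinsky~\cite{BZ}.

This paper concerns the varieties $\{X\in\g\mid X^e=0\}$, $1\le e\le n$, which
lead from one extreme to the other. They correspond to the partitions whose
parts differ by at most one, and they include the square-zero matrices and all
classes with two Jordan blocks. Their equations were studied in \cite{W2,JS},
and their restrictions to the diagonal in \cite{BFR}. We read a weight $\pi$
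from a filling of the Young diagram of $\lm$, and prove that \emph{an
irreducible representation occurs in the minimal free resolution if and only if
its highest weight is at most $\pi$}. Moreover, \emph{the resolution contains
$2^n$ copies of $V_{\lceil\pi/2\rceil}\otimes V_{\lfloor\pi/2\rfloor}$}, on
specified lines of the Betti table (Theorem~\ref{t:main}). For square-zero
matrices of even size, the resulting bound on the total Betti number involves
the square of the number of alternating sign matrices.

The list of representations is complete, but for their multiplicities we prove
only a lower bound. We conjecture that it is exact, for every partition. We do
not determine the individual Betti numbers.

Formula \eqref{e:kostant} holds because the spin module, a matrix factorization
of $\tr X^2$, consists of copies of $V_\rho$. Our main tool is an analogous
factorization of $\tr X^{e+1}$, corrected by lower invariants. The complex of
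Gulliksen and Neg\aa rd~\cite{GN}, built from a matrix and its adjugate, is a
classical precedent. We use the commuting operators of the Gaudin model, which
generate Hausel's big algebra~\cite{Ha}, and a count in the style of Khovanov
and Rozansky~\cite{KR}. When $e$ divides $n$, the character of
$V_{\lceil\pi/2\rceil}$ also appears in the sum rules of Di Francesco and
Zinn-Justin~\cite{DZ}.

Section~\ref{s:tools} collects the facts we need about line bundles and
factorizations. In Section~\ref{s:filling} we define the filling, bound the
syzygies of an arbitrary class, and state the main theorem. The factorization
is constructed in Section~\ref{s:root}, and its endomorphisms are computed in
Section~\ref{s:end}. Section~\ref{s:LR} finishes the proof.
Section~\ref{s:examples} contains examples and the conjecture.

\section{Basic tools}\label{s:tools}

Let $V=\C^n$ and $G=GL(V)$. All $S$-modules are graded and $G$-equivariant.
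For a dominant weight $\kappa$, we write $V_\kappa$ for the irreducible
representation and $n_a(\kappa)$ for the number of entries of $\kappa$ equal
to $a$. The relation $\kappa\le\sigma$ means that $\sigma-\kappa$ is a sum of
positive roots. Let $\Lambda_\kappa\subseteq\C[x_1,\ldots,x_n]$ be the ring of
invariants of the stabilizer of $\kappa$ in $S_n$. It is a polynomial ring, and
it contains the ring $\Lambda=S^G$ of symmetric polynomials. We put
$p_k=\tr X^k$. The maximal graded ideal of a graded ring $A$ is $A_+$.

\subsection{Line bundles}

On the variety of flags $V=V^0\supset\cdots\supset V^n=0$, let
$\OO(\kappa)=\bigotimes_i(V^{i-1}/V^i)^{\kappa_i}$. Its space of sections is
$V_\kappa$, and the weights of the cotangent bundle are the negative roots. It
descends to the variety $\Fl_\kappa$ of partial flags consisting of the $V^i$
with $\kappa_i>\kappa_{i+1}$.

If $V_\sigma$ occurs in the cohomology of a homogeneous bundle, then by Bott's
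theorem $\sigma+\rho=w(\beta+\rho)$ for a weight $\beta$ of the bundle and some
$w\in S_n$. Suppose that $\beta=\gamma-\delta$, where $\delta$ is a sum of
distinct positive roots. Since $\rho-\delta$ is a weight of $V_\rho$, we get
\begin{equation}\label{e:bott}
\sigma\le w\gamma,\qquad\text{with equality only if }\delta=\rho-w^{-1}\rho.
\end{equation}

Let $Z_\kappa\subset\g\times\Fl_\kappa$ be the set of pairs in which the matrix
preserves the flag. The characteristic polynomials of the matrix on the
subquotients give an action of $\Lambda_\kappa$ on the $S$-module
\[M_\kappa=H^0(Z_\kappa,\OO(\kappa)).\]
Suppose that $f:Z'\to Z''$ is a map between such varieties of pairs that
forgets some subspaces, and that $\Lambda'\supseteq\Lambda''$ are their rings
of invariants. Then
\begin{equation}\label{e:push}
Rf_*\OO_{Z'}=\OO_{Z''}\otimes_{\Lambda''}\Lambda'.
\end{equation}
For complete flags over $\g$ this is \cite[Proposition 3.4.1]{BMR}. The general
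case follows by applying it to Levi subalgebras and using faithful flatness.

If $n_a(\kappa)>0$, let $\kappa^{a+}$ be obtained from $\kappa$ by raising its
first entry $a$ to $a+1$. For a $\Lambda_\kappa$-module $F$ put
$\up_aF=\Lambda'\otimes_{\Lambda_\kappa}F$, viewed over
$\Lambda_{\kappa^{a+}}$. Here $\Lambda'$ is the ring of invariants of the
common stabilizer of the two weights. Define $\kappa^{a-}$ and $\dn_a$ likewise
by lowering the last entry $a+1$ to $a$. A functor is zero if the required
entry is missing. These functors preserve free modules. They are given by the
equivariant cohomology rings of partial flag varieties, and, ignoring the
grading, they satisfy \cite[Section 6]{KL}
\begin{equation}\label{e:ladder}
\dn_b\up_a\cong\up_a\dn_b\quad(a\neq b),\qquad
\dn_a\up_a\oplus\mathrm{id}^{\oplus n_{a+1}(\kappa)}\cong
\up_a\dn_a\oplus\mathrm{id}^{\oplus n_a(\kappa)}.
\end{equation}

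\begin{lemma}[The modules $M_\kappa$]\label{l:M}
Let $\kappa$ be dominant.
\begin{enumerate}
\item $\Hom_G(V_\sigma,M_\kappa)$ is zero unless $\kappa\le\sigma$, and
equals $\Lambda_\kappa$ if $\sigma=\kappa$.
\item The minimal free resolution of $M_\kappa$ over $S$ starts with
$V_\kappa\otimes S$. Its other terms involve only $V_\sigma$ with
$\sigma<\kappa$.
\item As an $S\otimes\Lambda_\kappa$-module, $V\otimes M_\kappa$ has a
filtration with quotients
$M_{\kappa^{a+}}\otimes_{\Lambda_{\kappa^{a+}}}\up_a\Lambda_\kappa$, one for
each $a$. The same holds for $V^*\otimes M_\kappa$, with $\kappa^{a-}$ and
$\dn_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The variety $Z$ of pairs with a complete flag is smooth over
$\operatorname{Spec}\C[x]$. Its zero fiber is the cotangent bundle of the flag
variety, where $\OO(\kappa)$ has no higher cohomology \cite[Theorem 2.4]{Br}.
By the graded Nakayama lemma the same is true on $Z$, and $H^0(Z,\OO(\kappa))$
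is free over $\C[x]$. A general fiber is the quotient of $G$ by a maximal
torus. Hence, by \eqref{e:push}, $\OO(\kappa)$ has no higher cohomology on
$Z_\kappa$, and $\Hom_G(V_\sigma,M_\kappa)$ is free over $\Lambda_\kappa$, of
rank the multiplicity of the weight $\kappa$ in $V_\sigma$. For
$\sigma=\kappa$ it has a generator in degree $0$.

2. The Koszul complex of $Z_\kappa$ in $\g\times\Fl_\kappa$ gives
\cite[Theorem 5.1.2]{W3}
\[\Tor^S_i(M_\kappa,\C)_j=H^{j-i}(\Fl_\kappa,\Omega^j\otimes\OO(\kappa)).\]
For $j>0$ the weights of this bundle are $\kappa-\delta$ with
$\langle\kappa,\delta\rangle>0$. By \eqref{e:bott}, only $\sigma\le\kappa$
occur. Equality would give $w\kappa=\kappa$ and $\delta=\rho-w^{-1}\rho$, so
that $\langle\kappa,\delta\rangle=0$. By Part 1, no $V_\sigma$ with
$\sigma<\kappa$ is a generator.

3. On $Z_\kappa$, the trivial bundle $V$ is filtered by the subquotients
$\mathcal V_a$ of the flag, of ranks $n_a(\kappa)$. Let $f:Z'\to Z_\kappa$
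parametrize the quotient lines of $\mathcal V_a$ that are invariant under the
matrix. Then $Z'$ is the zero scheme of a regular section of the relative
tangent bundle of $\mathbb P(\mathcal V_a)$. On projective space,
$\Omega^j(1)$ is acyclic for $j>0$. So
$Rf_*\OO(\kappa^{a+})=\mathcal V_a\otimes\OO(\kappa)$. Now apply
\eqref{e:push} to $Z'\to Z_{\kappa^{a+}}$. It shows that
$\mathcal V_a\otimes\OO(\kappa)$ has no higher cohomology, and that its
sections form the stated module. For $V^*$ use invariant lines in place of
quotient lines.
\end{proof}

\subsection{Factorizations}

Let $A$ be $S$ or $\Lambda_\kappa$, and let $W\in\Lambda$ be homogeneous of
degree $h\ge2$. In factorizations we double all polynomial degrees. A
\emph{factorization} of $W$ is a finitely generated
$\mathbb Z\times\mathbb Z/2$-graded $A$-module with an odd endomorphism $D$ of
degree $h$ such that $D^2=W$. Over $S$ we require $D$ to be equivariant. A
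factorization is \emph{free} if the module is free. It is \emph{minimal} if
moreover the entries of $D$ lie in $A_+$. A nonzero minimal factorization can
exist only if $W\in A_+^2$.

The homomorphisms between two factorizations of $W$ form a complex. A closed
map is a \emph{weak equivalence} if it induces a quasi-isomorphism on
$\Hom_A(F,-)$ for every free $F$. We use two standard facts \cite{E,BDFIK}.
\begin{itemize}
\item A free factorization is the direct sum of a minimal one and a
contractible one. Weakly equivalent free factorizations are homotopy
equivalent, and they are isomorphic if they are minimal.
\item Let $N$ be a factorization and $P_\bullet$ a finite free resolution of
the underlying module. Then $\bigoplus_iP_i$, suitably shifted, has the
structure of a free factorization for which the augmentation to $N$ is a weak
equivalence.
\end{itemize}
The minimal summand of this factorization is the \emph{minimal model} of $N$.
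We regard Koszul complexes, denoted by $\Kos$, as factorizations of $0$.

\section{The symmetric filling and the syzygies of $\Jl$}\label{s:filling}

Write $\Tor_{i,j}(\lm)=\Tor_i^S(S/\Jl,\C)_j$, and let $\Tor(\lm)$ be the direct
sum of these representations. Its dimension is the total Betti number.

\begin{definition}[The symmetric filling]
Fill each row of the Young diagram of $\lm$, of length $c$ say, with
$c-1,c-3,\ldots,1-c$. Let $\pi$ be the list of all the entries in decreasing
order. Rounding entry by entry, put
\[U_\lm=V_{\lceil\pi/2\rceil}\otimes V_{\lfloor\pi/2\rfloor}.\]
The two factors are dual to each other.
\end{definition}

\begin{example}\label{x:32}
For $\lm=(3,2)$ the filling is
\[\begin{matrix}1&-1&\\2&0&-2\end{matrix}\]
Thus $\pi=(2,1,0,-1,-2)$ and
$U_\lm=V_{(1,1,0,0,-1)}\otimes V_{(1,0,0,-1,-1)}$, of dimension $45^2$.
\end{example}

Let $P\subseteq G$ be a parabolic subgroup with Levi factor
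$L=\prod_cGL(\lm_c)$. The variety $\overline C_\lm$ is normal, and
$T^*(G/P)$ is a rational resolution of it \cite{KP}, \cite[Chapter 8]{W3}. It
follows that, for every representation $T$,
\begin{equation}\label{e:mult}
\dim(S/\Jl\otimes T)^G=\dim T^L.
\end{equation}

\begin{proposition}[Upper bound on the weights]\label{p:upper}
For every $\lm$, if $V_\kappa$ occurs in $\Tor(\lm)$, then $\kappa\le\pi$.
\end{proposition}

\begin{proof}
By \cite[Theorem 5.1.2]{W3},
$\Tor_{i,j}(\lm)=H^{j-i}(G/P,\bigwedge^j\mathfrak p)$, where $\mathfrak p$ is
the Lie algebra of $P$. Each weight of $\bigwedge\mathfrak p$ has the form
$\gamma-\delta$ as in \eqref{e:bott}, with $\gamma$ a sum of distinct positive
roots of $L$. The sum of all the positive roots of $L$ is a permutation of
$\pi$, and $\gamma$ lies in the convex hull of its permutations. Hence
$w\gamma\le\pi$ for all $w$.
\end{proof}

We call $\lm$ \emph{balanced} if its parts differ by at most one. If it has $e$
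parts, then $\overline C_\lm=\{X\mid X^e=0\}$.

\begin{theorem}[Syzygies of balanced partitions]\label{t:main}
Let $\lm$ be a balanced partition of $n$ with $e$ parts.
\begin{enumerate}
\item $V_\kappa$ occurs in $\Tor(\lm)$ if and only if $\kappa\le\pi$.
\item $\Tor(\lm)$ contains $U_\lm^{\oplus2^n}$. More precisely,
\[\sum_{i,j}[\Tor_{i,j}(\lm)]\,q^{2j-(e+1)i}
=[U_\lm]\prod_{k=1}^e(1+q^{2k-e-1})^{\lm_k}+(1+q^{e+1})R(q),\]
where the coefficients of the Laurent polynomial $R(q)$ are classes of
representations.
\end{enumerate}
\end{theorem}

\begin{notation}
Until the end of Section~\ref{s:LR}, $\lm$ is balanced with $e$ parts. We write
$n=em+s$ with $0\le s<e$, and put $h=e+1$ and $d=em$. Let
\[\nu=(m^s,(m-1)^e,\ldots,1^e,0^e),\]
where exponents denote repetitions. One of $\lceil\pi/2\rceil$ and
$\lfloor\pi/2\rfloor$ differs from $\nu$ by a constant vector, so
$U_\lm\cong V_\nu\otimes V_\nu^*$.
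\end{notation}

\section{A factorization carried by one representation}\label{s:root}

We first choose the polynomial to be factored. Let $A_0=\C[p_1,\ldots,p_s]$.

\begin{lemma}[The potential]\label{l:W}
There is a homogeneous $g\in A_0$ such that $W=p_h-g$ has the following
properties.
\begin{enumerate}
\item $\Lambda_\nu=A_0[u_1,\ldots,u_d]$, with $m$ variables $u_i$ in each of
the degrees $1,\ldots,e$, and $W$ is a nondegenerate quadratic form in the
$u_i$ with constant coefficients.
\item If $n_a(\kappa)>e$ for some $a$, then every free factorization of $W$
over $\Lambda_\kappa$ is contractible. This is the case for all dominant
$\kappa<\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $p_{k,a}$ be the $k$-th power sum of the $x_i$ with $\nu_i=a$. The
$p_{k,a}$ with $k\le e$ and $a<m$ generate $\Lambda_\nu$ freely over $A_0$.
Each group has fewer than $h$ variables, so Newton's identities give
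\[p_h\equiv\frac h2\sum_{a=0}^m\sum_{k=1}^e\frac{p_{k,a}\,p_{h-k,a}}{k(h-k)}
\pmod{(\Lambda_\nu)_+^3}.\]
Here $p_{k,m}\in(\Lambda_\nu)_+^2$ for $k>s$, while
$p_{k,m}=p_k-\sum_{a<m}p_{k,a}$ for $k\le s$. Modulo $p_1,\ldots,p_s$, the
quadratic part therefore pairs the degrees $k$ and $h-k$ by a nonzero multiple
of $I$ or $I+J$, where $J$ is the $m\times m$ matrix of ones. Both are
invertible. Now apply the formal Morse lemma with parameters $p_1,\ldots,p_s$.
Its substitutions can be taken homogeneous, so they are polynomial.

2. Since $h>s$, we have $g\in\Lambda_+^2$. If a group has at least $h$
variables, its $h$-th power sum is a generator of $\Lambda_\kappa$. Thus
$W\notin(\Lambda_\kappa)_+^2$, and there is no nonzero minimal factorization.
Finally, let $\kappa\le\nu$. Its entries are nonnegative. If none is repeated
more than $e$ times, then $\kappa_i\ge\nu_i$ for all $i$, and so $\kappa=\nu$.
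\end{proof}

From now on, all factorizations are of this $W$.

\begin{lemma}[No smaller factorization]\label{l:small}
A minimal factorization $\F$ over $S$ whose generators involve only $V_\kappa$
with $\kappa<\nu$ is zero.
\end{lemma}

\begin{proof}
Otherwise choose a maximal such $\kappa$. By Part 1 of Lemma~\ref{l:M},
$\Hom_S(\F,M_\kappa)^G$ is a nonzero free $\Lambda_\kappa$-module. Composition
with $D$ makes it a minimal factorization. This contradicts Lemma~\ref{l:W}.
\end{proof}

The weight $\nu$ itself does carry a factorization. To see this we use the
operator
\[\mathcal D_X=\operatorname{rdet}\big(\delta_{ij}\partial_z-X_{ij}-E_{ji}/z\big)\]
on functions of $z$ with values in $V_\nu$. Here $E_{ji}$ is the action of a
matrix unit on $V_\nu$, and the factors in the determinant are ordered by rows.
The following facts are known.
\begin{itemize}
\item The coefficients of $\mathcal D_X$ depend equivariantly on $X$ and
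commute with each other \cite{Ta,MTV1}.
\item If $X$ is diagonal with distinct eigenvalues, the solutions of
$\mathcal D_X\psi=0$ are sums of polynomials multiplied by exponentials
\cite{MTV2}. This uses that $V_\nu$ is a polynomial representation.
\end{itemize}

\begin{lemma}[Decomposing the potential]\label{l:gaudin}
The coefficients of $\mathcal D_X$ generate a commutative graded algebra
$B\subseteq\End_S(V_\nu\otimes S)^G$ that contains $\Lambda$, and
$W\in B_+^2$.
\end{lemma}

\begin{proof}
Put $\theta=z\partial_z$. By homogeneity,
$z^n\mathcal D_X=\sum_{k=0}^nz^kf_k(\theta)$, where $f_k$ has degree at most
$n-k$ in $\theta$ and has coefficients in $B_k$. The coefficient of
$\theta^{n-k}$ is $(-1)^k\tr\bigwedge^kX$, so $\Lambda\subseteq B$. If $e=n$,
then $W\in\Lambda_+^2$. Otherwise it suffices to show that
$\tr\bigwedge^hX\in B_+^2$.

The Capelli determinant gives $f_0(\theta)=\prod_{l\in N}(\theta-l)$, where $N$
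is the set of entries of $\nu+\rho$. These are the first $n$ nonnegative
integers that are not congruent to $e$ modulo $h$. In particular, there are
$n-e$ elements $l\in N$ with $l+h\in N$. Fix one of them.

Let $X$ have distinct eigenvalues. Every solution is then a power series
$\sum_rv_rz^r$, and
\begin{equation}\label{e:rec}
\sum_kf_k(r-k)\,v_{r-k}=0\qquad\text{for all }r.
\end{equation}
So a solution is determined by the $v_r$ with $r\in N$. The space of solutions
has dimension $n\dim V_\nu$, and hence these vectors can be prescribed
arbitrarily. Take $v_l=v$ and let the others be zero. Then $v_r=0$ for $r<l$.
By \eqref{e:rec}, $v_{l+k}=g_kv$ for elements $g_k\in B_k$ that do not depend on
the choice of $v$ or $X$. For $r=l+h$, equation \eqref{e:rec} becomes
\[f_h(l)=-\sum_{k=1}^{h-1}f_k(l+h-k)\,g_{h-k}.\]
By density this is an identity in $B$. Thus $f_h$ vanishes modulo $B_+^2$ at
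$n-e$ points. Its degree is at most $n-e-1$, so all its coefficients lie in
$B_+^2$.
\end{proof}

Let $\Sigma$ be a simple graded module over the Clifford superalgebra of the
quadratic form in Lemma~\ref{l:W}. It gives a minimal factorization
$\Sp=\Sigma\otimes\Lambda_\nu$, with $D=\sum u_i\gamma_i$, where the $\gamma_i$
are the Clifford generators. Put $\epsilon=1$ if $d$ is even and $\epsilon=2$
if $d$ is odd. In the second case $\Sp$ has a closed odd automorphism of degree
$0$. The space $\End\Sigma$ consists of $\epsilon$ copies of the Clifford
algebra, so
\begin{equation}\label{e:sigma}
\dim_q\End\Sigma=\epsilon\prod_{k=1}^e(1+q^{2k-h})^m.
\end{equation}
The complex $\End_{\Lambda_\nu}(\Sp)$ consists of $\epsilon$ copies of
$\Kos(u_1,\ldots,u_d)$.

\begin{theorem}[The square root]\label{t:root}
Let $\E$ be the minimal model of $M_\nu\otimes_{\Lambda_\nu}\Sp$ over $S$. The
map $\E\to M_\nu\otimes_{\Lambda_\nu}\Sp$ is an isomorphism modulo $S_+$. In
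particular, as a module,
\[\E\cong V_\nu\otimes\Sigma\otimes S.\]
\end{theorem}

\begin{proof}
Build a free factorization from the resolution in Part 2 of Lemma~\ref{l:M}.
The $V_\nu$-isotypic part of its generators is $V_\nu\otimes\Sigma$. The
differential vanishes on this part modulo $S_+$, because the $u_i$ have
positive degree. So this part survives in $\E$. It remains to show that all the
other generators cancel.

Write $W=\sum_{i=1}^ra_ib_i$ with homogeneous $a_i,b_i\in B_+$. On
$\F=V_\nu\otimes S\otimes\bigwedge\C^r$ let
$D=\sum(a_i\xi_i+b_i\,\partial/\partial\xi_i)$, where the $\xi_i$ generate the
exterior algebra. Since $B$ is commutative, this is a minimal factorization.

Let $\eta:V_\nu\otimes S\to M_\nu$ be the natural surjection. By Part 1 of
Lemma~\ref{l:M}, for $b\in B$ there is a unique $\bar b\in\Lambda_\nu$ with
$\eta b=\bar b\eta$. The elements $\bar a_i,\bar b_i$ define a minimal
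factorization $F=\Lambda_\nu\otimes\bigwedge\C^r$, and $\eta$ gives a
surjection $\F\to M_\nu\otimes_{\Lambda_\nu}F$. The resolution of its kernel
involves only weights less than $\nu$. By Lemma~\ref{l:small} the kernel has
minimal model zero. Hence $\F$ is the minimal model of
$M_\nu\otimes_{\Lambda_\nu}F$.

We now compare $F$ with $\Sp$. Let $F'$ be any free factorization over
$\Lambda_\nu$. The partial derivatives of $W$ are null-homotopic on $F'$, as
one sees by differentiating $D^2=W$. Hence so are the $u_i$. Adjoining one
Koszul variable at a time, we find that $F'\otimes\Kos(u)$ is isomorphic to
$F'\otimes\bigwedge\C^d$. It is also weakly equivalent to $F'/(u)$. Put
$F_0=F/(u)$, a nonzero minimal complex of free $A_0$-modules. The
factorizations $F\otimes\Sigma$ and $\Sp\otimes_{A_0}F_0$ have the same
reduction modulo $(u)$. They therefore become homotopy equivalent after
tensoring with $\bigwedge\C^d$. Tensoring with $M_\nu$ and taking minimal
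models gives
\[\textstyle\F\otimes\Sigma\otimes\bigwedge\C^d\cong
\E\otimes_{A_0}F_0\otimes\bigwedge\C^d.\]
The generators on the left are copies of $V_\nu$. Hence so are those of $\E$.
\end{proof}

\section{The endomorphisms of the factorization}\label{s:end}

Let $K=\Kos(p_1,\ldots,p_s)$, taken over $A_0$, and consider the
$\mathbb Z/2$-graded complex of free $S$-modules
\[\mathcal C=\End_S(\E)\otimes_{A_0}K.\]
Its homology $\mathcal H$ is also the homology of the differential algebra
$\End_S(\E)/(p_1,\ldots,p_s)$. We bound $\mathcal H$ from below and then from
above.

\begin{lemma}[The support]\label{l:support}
The kernel of the unit map $S\to\mathcal H$ is contained in $\Jl$.
\end{lemma}

\begin{proof}
Let $X\in C_\lm$. An element of the kernel acts by zero on the homology of the
fiber $\E|_X$. So it suffices to show that this fiber is not acyclic.

Let $q=\exp(\pi\sqrt{-1}/h)$, a primitive $2h$-th root of unity. The Jordan
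blocks of $X$ have sizes $n_a(\nu)$. There is a matrix $\gamma$, diagonal in a
Jordan basis, such that $(\gamma,q)\in G\times\C^*$ fixes $X$. This pair acts on
the fiber, and anticommutes with $D$ because $q^h=-1$. If the fiber were
acyclic, its trace would be zero. By Theorem~\ref{t:root}, the trace is
$\tr(\gamma|V_\nu)\tr(q|\Sigma)$. The second factor is nonzero, since by
\eqref{e:sigma}
\[|\tr(q|\Sigma)|^2=\epsilon\prod_{k=1}^e(1-q^{2k})^m.\]
We are free to multiply $\gamma$ by a scalar $y_a$ on the block of size
$n_a(\nu)$. The monomial $\prod_ay_a^{\,a\,n_a(\nu)}$ in $\tr(\gamma|V_\nu)$
comes from the highest weight vector alone. So the first factor is nonzero for
general $y_a$.
\end{proof}

\begin{lemma}[The multiplicities]\label{l:count}
Let $T_k=(V^*)^{\otimes k}\otimes V^{\otimes k}$. Then
$\dim(\mathcal H\otimes T_k)^G\le\epsilon\dim T_k^L$.
\end{lemma}

\begin{proof}
Put $\Sp'=\Sp\otimes_{A_0}K$. The space $(\mathcal H\otimes T_k)^G$ is the
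homology of
\[\Hom_S(\E,\ T_k\otimes M_\nu\otimes_{\Lambda_\nu}\Sp')^G.\]
By Part 3 of Lemma~\ref{l:M}, the second argument is filtered by factorizations
$M_\kappa\otimes_{\Lambda_\kappa}w\Sp'$. Here $w$ runs over the words
$\dn_{b_1}\cdots\dn_{b_k}\up_{a_1}\cdots\up_{a_k}$, and $\kappa$ is the weight
to which $w$ takes $\nu$. If $\kappa\not\le\nu$, there are no equivariant maps
from $\E$, by Theorem~\ref{t:root} and Lemma~\ref{l:M}. If $\kappa<\nu$, then
$w\Sp'$ is contractible by Lemma~\ref{l:W}. If $\kappa=\nu$, then all the
indices in $w$ are nonnegative. In this case Theorem~\ref{t:root} and
Lemma~\ref{l:M} show that composition with $\E\to M_\nu\otimes\Sp$ is an
isomorphism
\[\Hom_{\Lambda_\nu}(\Sp,w\Sp')\cong
\Hom_S(\E,M_\nu\otimes_{\Lambda_\nu}w\Sp')^G.\]
Let $\phi(w)$ be the dimension of the homology of the left side. We must sum
these numbers.

Define $\phi(w)$ in this way for every word in the $\up_a,\dn_a$ with $a\ge0$
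that takes $\nu$ to itself. On the empty word its value is $\epsilon$. If the
first letter applied is $\dn_a$, its value is $0$. Indeed, either
$\dn_a\Sp'=0$, or $n_a(\nu^{a-})=e+1$ and $\dn_a\Sp'$ is contractible. These
two rules and \eqref{e:ladder} determine $\phi$, by moving letters $\dn_a$ to
the right.

Now consider $\bigotimes_c\bigwedge^{\lm_c}\C[z]$, with the wedges of monomials
as an orthonormal basis. Let $\up_a$ and $\dn_a$ act as the elementary matrices
$z^a\mapsto z^{a+1}$ and $z^{a+1}\mapsto z^a$ of the Lie algebra
$\mathfrak{gl}(\C[z])$. Put
$v=\bigotimes_c(1\wedge z\wedge\cdots\wedge z^{\lm_c-1})$. The monomial $z^a$
appears $n_a(\nu)$ times in $v$, and $\dn_av=0$. The commutators of these
operators are the ones in \eqref{e:ladder}. Hence
$\phi(w)=\epsilon\langle wv,v\rangle$, and the required sum is
\[\epsilon\,\Big\|\Big(\sum_a\up_a\Big)^kv\Big\|^2.\]
Weyl's formula identifies the basis vectors with the irreducible polynomial
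representations of $L$, and $v$ with the trivial one. By Pieri's rule,
$\sum_a\up_a$ is multiplication by $V$. So the squared norm is
$\dim\End_L(V^{\otimes k})=\dim T_k^L$.
\end{proof}

\begin{theorem}[The coordinate ring as a square]\label{t:square}
The even homology of $\mathcal C$ is $S/\Jl$. The odd homology is $0$ if $d$ is
even, and is $S/\Jl$ if $d$ is odd.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:support}, $S/\Jl$ is a subquotient of the even homology. If $d$
is odd, the odd automorphism of $\Sp$ induces one of $\E$, which identifies the
even and odd homologies. By \eqref{e:mult}, these $\epsilon$ subquotients
already attain the bound in Lemma~\ref{l:count}. Scalar matrices act trivially
on $\mathcal H$, and every irreducible representation on which they act
trivially occurs in some $T_k$. So there is nothing else in $\mathcal H$.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{t:main}]
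Tensor $\mathcal C$ with the Koszul complex on the variables of $S$. Since
$\mathcal C$ is minimal, the homology of the product is
$\mathcal C/S_+\mathcal C$. By Theorem~\ref{t:root} and \eqref{e:sigma}, its
graded character is
\[\epsilon\,[U_\lm]\prod_{k=1}^e(1+q^{2k-h})^m\prod_{k=1}^s(1+q^{2k-h})
=\epsilon\,[U_\lm]\prod_{k=1}^e(1+q^{2k-h})^{\lm_k}.\]
The finite filtration by Koszul degree gives a spectral sequence that converges
to this homology and has second page $\Tor^S(\mathcal H,\C)$. By
Theorem~\ref{t:square}, this page consists of $\epsilon$ copies of $\Tor(\lm)$,
with $\Tor_{i,j}(\lm)$ in degree $2j-hi$. The differentials are equivariant and
have degree $h$. So the two characters differ by $1+q^h$ times the character of
a graded representation. Divide by $\epsilon$; the quotient is integral because
$1+q^h$ is monic.
\end{proof}

\section{The constituents of $U_\lm$}\label{s:LR}

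By Proposition~\ref{p:upper} and Part 2, Part 1 of Theorem~\ref{t:main} will
follow once we know that $U_\lm$ contains $V_\kappa$ for every dominant
$\kappa\le\pi$. As in the treatment of $V_\rho\otimes V_\rho$ by Chiriv\`\i,
Kumar and Maffei~\cite{CKM}, we check Horn-type inequalities at the vertices of
a polytope. To make the problem linear, we first transpose all the diagrams.
Recall that $z$ is \emph{majorized} by $r$ if it lies in the convex hull of the
permutations of $r$.

\begin{lemma}[A majorization]\label{l:major}
Let $t_0\ge t_1\ge\cdots\ge t_{M+1}$ be real numbers with $t_{k+2}=t_k-e$.
Suppose that $t_0\ge y_1\ge\cdots\ge y_M\ge t_{M+1}$ and that
\begin{equation}\label{e:dom}
y_1+\cdots+y_k\ge t_1+\cdots+t_k\qquad(1\le k\le M),
\end{equation}
with equality for $k=M$. Put $z_k=y_k+ek$ and $r_k=t_k+ek$. Then
$(z_1,\ldots,z_M)$ is majorized by $(r_1,\ldots,r_M)$.
\end{lemma}

\begin{proof}
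We use induction on $M$, the case $M=1$ being clear. Extend $t$ and $r$ to all
integers by the same rules. By taking convex combinations with the data
$y_k=t_k=-ek/2$ and passing to the limit, we may assume that $r$ is strictly
increasing. Note that $r_{k+2}=r_k+e$.

We claim that $r_1\le z_k\le r_M$ for all $k$. If $2k-1\le M$, then
\[(k-1)t_0+ky_k\ge y_1+\cdots+y_{2k-1}\ge t_1+\cdots+t_{2k-1}
=(k-1)t_0+kt_{2k-1}.\]
If $2k-1>M$, then $y_k\ge t_{M+1}\ge t_{2k-1}$. In both cases
$y_k\ge t_{2k-1}$, that is, $z_k\ge r_1$. The other bound follows by reversing
and negating the sequences.

For fixed $t$ the admissible $y$ form a polytope, and it suffices to treat a
vertex. Suppose that equality holds in \eqref{e:dom} for some $k<M$. Then
$t_{k+1}\le y_{k+1}\le y_k\le t_k$, and induction applies to the two pieces
obtained by cutting after $k$. Otherwise $y$ lies on an edge of the simplex
$t_0\ge y_1\ge\cdots\ge y_M\ge t_{M+1}$. It then consists of $a$ entries $t_0$,
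followed by $c$ equal entries and $b$ entries $t_{M+1}$. So $z$ consists of
three progressions of step $e$:
\[r_2,r_4,\ldots,r_{2a};\qquad\text{one of length }c;\qquad
r_{M+1-2b},\ldots,r_{M-3},r_{M-1}.\]
The claim gives $2a\le M$, $2b\le M$ and $2c-1\le M$. The last inequality says
that $2(a+b)\ge M-1$.

If $M$ is even, the two outer progressions are disjoint subsets of $r$. The
remaining entries of $r$ are
$r_1,r_3,\ldots,r_{M-1-2b},r_{2a+2},\ldots,r_M$. Their successive gaps are at
least $e$, so they majorize the middle progression, which has the same sum.

If $M$ is odd, the outer progressions cover $r_2,r_4,\ldots,r_{M-1}$. Remove
one copy of each of these from $z$ and from $r$. What remains of $r$ is the
progression $r_1,r_3,\ldots,r_M$. What remains of $z$ is two progressions of
step $e$ in $[r_1,r_M]$, with the same total length and sum. Slide them in
opposite directions, preserving the sum. The two extreme positions are
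permutations of $r_1,r_3,\ldots,r_M$, and the given position lies between them.
\end{proof}

\begin{proposition}[All weights occur]\label{p:LR}
If $\kappa$ is dominant and $\kappa\le\pi$, then $V_\kappa$ occurs in $U_\lm$.
\end{proposition}

\begin{proof}
The columns of $\nu$ have lengths $\alpha_i=n-ie$ for $1\le i\le m$. Those of
the highest weight of $V_\nu^*\otimes\det^m$ have lengths $\beta_i=(m+1-i)e$.
Let $y$ be the transpose of the partition $\kappa+(m^n)$. The multiplicity in
question is the Littlewood--Richardson coefficient $c_{\alpha\beta}^y$. This is
also the multiplicity of $V_\alpha\boxtimes V_\beta$ in the restriction of
$V_y$ from $GL(2m)$ to $GL(m)\times GL(m)$. Put
\[(t_0,\ldots,t_{2m+1})=(n,\beta_1,\alpha_1,\ldots,\beta_m,\alpha_m,0).\]
Then $(t_1,\ldots,t_{2m})$ is the transpose of $\pi+(m^n)$. Since transposition
reverses dominance, Lemma~\ref{l:major} applies with $M=2m$. For a set $I$ of
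positive integers write $\ell(I)=\sum_{i\in I}i-\binom{|I|+1}2$. As $r$ is
weakly increasing, the lemma gives
\begin{equation}\label{e:ineq}
\sum_{k\in H}y_k\ge t_1+\cdots+t_{|H|}-e\,\ell(H)
\qquad\text{for all }H\subseteq\{1,\ldots,2m\}.
\end{equation}

Choose general complete flags in two $m$-dimensional spaces and in their direct
sum. Let $Y_1$ and $Y_2$ be subspaces of the two spaces. Let $I$, $J$ and $H$
be the Schubert positions of $Y_1$, $Y_2$ and $Y_1\oplus Y_2$. We index them so
that the first two cells have dimensions $\ell(I)$ and $\ell(J)$, and the third
has codimension $\ell(H)$. Kleiman's transversality theorem gives
$\ell(H)\le\ell(I)+\ell(J)$. Both $\alpha$ and $\beta$ are progressions of step
$-e$, so by \eqref{e:ineq}
\[\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j
\le t_1+\cdots+t_{|H|}-e\,\ell(I)-e\,\ell(J)\le\sum_{k\in H}y_k.\]
By the Hilbert--Mumford criterion, these inequalities say that the triple of
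flags is semistable for $GL(m)\times GL(m)$, with respect to the line bundle
given by $\alpha$, $\beta$ and the dual of $y$. Hence
$c_{N\alpha,N\beta}^{Ny}\neq0$ for some $N>0$. The saturation theorem of
Knutson and Tao~\cite{KT} now gives $c_{\alpha\beta}^y\ne0$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Families of examples and a conjecture}\label{s:examples}

\begin{corollary}[The case of two Jordan blocks]
For the class with Jordan blocks of sizes $n-b\ge b$, the representations in
the minimal free resolution are exactly those with highest weights
$(1^i,0^{n-2i},(-1)^i)$, $0\le i\le b$. Each occurs at least $2^n$ times, and
the total Betti number is at least $2^n\binom nb^2$.
\end{corollary}

\begin{corollary}[The case of square-zero matrices]
Let $A_m$ be the number of $m\times m$ alternating sign matrices. The total
Betti number of the variety of $2m\times2m$ matrices with $X^2=0$ is at least
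\[4^m\,3^{m(m-1)}A_m^2.\]
\end{corollary}

\begin{proof}
Here $\nu=(m-1,m-1,\ldots,0,0)$, and $\dim V_\nu=3^{m(m-1)/2}A_m$ by \cite{O}.
\end{proof}

This bound grows like $(81/16)^{m^2}$. The general bound
$2^{\operatorname{codim}}$ of Walker~\cite{Wa} gives $4^{m^2}$.

\begin{example}
For $\lm=(2,2)$ the bound is $576$. Under
$\mathfrak{sl}_4\cong\mathfrak{so}_6$, the variety is a quadric section of the
cone over the Grassmannian $Gr(2,6)$. The Betti numbers of that cone are
$1,15,35,42,35,15,1$, with sum $144$. The trace and the quadric each double
this sum, so the bound is attained. For the partition $(3,2)$ of
Example~\ref{x:32}, the bound is $64800$.
\end{example}

The representation $U_\lm$ was defined for every partition, and we expect it to
describe every resolution.

\begin{conjecture}[Kostant's formula for nilpotent classes]\label{c:all}
For every partition $\lm$ of $n$, we have $\Tor(\lm)\cong U_\lm^{\oplus2^n}$.
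\end{conjecture}

For balanced $\lm$, the conjecture is equivalent to the degeneration of the
spectral sequence in Section~\ref{s:end}. We have not been able to prove this.
Most hooks are far from balanced, and they give independent evidence.

\begin{proposition}[The case of hooks]
Conjecture~\ref{c:all} holds for $\lm=(k,1^r)$.
\end{proposition}

\begin{proof}
Here $n=k+r$. The ring $S/\Jl$ is the quotient of the coordinate ring of the
matrices of rank at most $r$ by the regular sequence $p_1,\ldots,p_r$
\cite{W1}. This sequence contributes a factor $2^r$. Put
\[C=\{k,\ldots,n-1\},\qquad N=\{0,\ldots,n+k-1\}\setminus C.\]
For a $k$-element subset $I$ of $N$, let $[I]$ be the character of the
$V_\sigma$ such that $\sigma+\rho$ has set of entries $C\cup I$. The terms of
Lascoux's resolution \cite{L}, \cite[Section 6.1]{W3} add up to
\[{\det}^{-k}\sum_I[I]\,[N\setminus I].\]
By Weyl's formula, the $[I]$ are proportional to maximal minors of one matrix,
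all of which contain the columns in $C$. Divide by the span of those columns.
Up to a factor independent of $I$, the products become products of
complementary minors of a $k\times2k$ matrix $Q$. Place below $Q$ a copy of $Q$
with every second column negated. Compute the determinant once by Laplace
expansion, and once by adding and subtracting the two halves. This gives
\[\sum_I[I]\,[N\setminus I]=2^k\,[N_{\rm odd}]\,[N_{\rm even}],\]
where $N_{\rm odd}$ and $N_{\rm even}$ consist of the elements of $N$ in odd
and even positions. The highest weight of the first has entries
$0,\ldots,k-1$ and $r$ further entries $\lfloor k/2\rfloor$. That of the second
has entries $1,\ldots,k$ and $r$ further entries $\lceil k/2\rceil$. Subtracting
the constants $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ gives
$\lfloor\pi/2\rfloor$ and $\lceil\pi/2\rceil$.
\end{proof}

Even when the conjecture holds, Theorem~\ref{t:main} records only the value of
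$2j-(e+1)i$ for each syzygy. This leaves the following problem.

\begin{question}
Is there a combinatorial rule that assigns a homological degree to each
irreducible constituent of $U_\lm^{\oplus2^n}$, and so gives the whole Betti
table of $\Jl$?
\end{question}

\end{document}
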